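\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotics for mKdV in the quarter plane]{The mKdV equation in the quarter plane:\\ Asymptotics without assumptions on the unknown boundary value}
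\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the defocusing mKdV equation on the half-line for Schwartz class initial and boundary data of any size. Nothing is assumed about the boundary value $u_{xx}(0,t)$, which cannot be prescribed, and the formulas cover all $x\ge0$ uniformly. We show that $u_{xx}(0,t)$ in general decays only like $t^{-4/3}$, and that the solution has an explicit leading term of order $t^{-2/3}$ in the self-similar sector. All other possible decay rates are classified. In the similarity sector we obtain the Deift--Zhou formula with an improved error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Riemann--Hilbert (RH) problem for an integrable equation on the half-line is built from all the boundary values of the solution, although only some of them can be prescribed. For the mKdV equation
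\begin{equation}\label{mkdv}
u_t+6u^2u_x-u_{xxx}=0,\qquad x\ge0,\ t\ge0,
\end{equation}
one prescribes
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad u(0,t)=g_0(t),\qquad u_x(0,t)=g_1(t),
\end{equation}
and $g_2(t)=u_{xx}(0,t)$ is unknown. Lenells \cite{L} derived the asymptotics of $u$ by the method of Deift and Zhou \cite{DZ93}. His results on solutions \cite[Remark 4.2, Corollary 7.2]{L} assume, among other things, that $(1+t)^{11}g_2\in L^1$ and that the RH problem is solvable. He asked whether the decay of $g_2$ follows from that of the data.

In this paper we remove these hypotheses. We assume throughout only that
\begin{equation}\label{A}
u_0,g_0,g_1 \text{ are real Schwartz functions on $[0,\infty)$, compatible at $(0,0)$.}
\end{equation}
Compatibility means that the functions $\partial_t^lu(x,0)$, computed from $u_0$ by means of \eqref{mkdv}, have value $g_0^{(l)}(0)$ and slope $g_1^{(l)}(0)$ at $x=0$ for all $l\geq0$. Put
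$$k_0=\sqrt{\frac{x}{12t}},\qquad \tau=12tk_0^3=xk_0,\qquad y=-\frac{x}{(3t)^{1/3}}.$$
The \emph{similarity sector} is $\{\tau\ge2\}$ and the \emph{self-similar sector} is $\{0\le x\le Nt^{1/3}\}$. For $N\ge4$ they cover the half-line. The derivation has five steps:
\begin{enumerate}[1.]
\item Bound all Sobolev norms of $u$ uniformly in time.
\item Show that the $t$-part of the Lax pair at $x=0$ has solutions of polynomial growth when $k^3$ is real.
\item Construct the spectral functions by comparing the $t$-parts at $k$ and $e^{\pm2\pi i/3}k$. The unknown $g_2$ cancels in their difference.
\item Convert the RH problem into a $\db$-problem.
\item Find the asymptotics in each sector.
\end{enumerate}

The RH formalism for \eqref{mkdv}--\eqref{data} is developed in \cite{BFS,L2}. The use of the rotation $k\mapsto e^{2\pi i/3}k$ goes back to Habibullin \cite{H98}, who treated the case $g_0=g_1=0$. For the KdV equation with vanishing boundary data, slow decay of the remaining boundary value is noted in \cite{H02}. For the defocusing NLS equation, Antonopoulou and Kamvissis \cite{AK} proved decay of the Neumann value, and Antonopoulou, Chatziafratis, and Kamvissis \cite{ACK} recently obtained unconditional asymptotics for zero initial data. Like us, they view decaying boundary data as a perturbation of a linearizable problem. Their proof rests on odd reflection, which is not available for \eqref{mkdv}. The $\db$-method of Step 4 is due to McLaughlin and Miller \cite{MM} and Dieng and McLaughlin \cite{DM}. For higher-order asymptotics on the line, see \cite{DZ94,CL}.

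\subsection{Main results}
Define
\begin{equation}\label{Idef}
Q(x,t)=\int_x^\infty u(x',t)\,dx',\qquad \cI(t)=\int_0^\infty\sinh 2Q(x,t)\,dx .
\end{equation}
Under \eqref{A} the solution is global and $\cI_\infty=\lim_{t\to\infty}\cI(t)$ exists. We prove the following.
\begin{itemize}
\item[$(i)$] Theorem \ref{simth} gives the asymptotic formula of \cite[Theorem 4.1]{L} in the whole similarity sector. The restriction $x\le Nt$ is dropped, and the error $O(\tau^{-\alpha/2})$, $\alpha<1$, is improved to $O(\min(k_0,1)\,\tau^{-1}\ln^2\tau)$.
\item[$(ii)$] Theorem \ref{selfth} shows that, uniformly in the self-similar sector,
\begin{equation}\label{selfintro}
u(x,t)=\frac{\cI_\infty}{4(3t)^{2/3}}\big(3\Ai'(y)+\sqrt3\Bi'(y)\big)+O(t^{-1}).
\end{equation}
\item[$(iii)$] Corollary \ref{cor} shows that
\begin{equation}\label{g2intro}
u_{xx}(0,t)=\frac{\cI_\infty}{6\,\Gamma(2/3)}\,t^{-4/3}+O(t^{-5/3}).
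\end{equation}
More precisely, either $g_2\sim Ct^{-1-n/3}$ with $C\ne0$ and $n$ a positive integer not divisible by $3$, or $g_2$ decays faster than every power of $t$.
\end{itemize}

\subsection{Effect of the boundary}
If $g_0=g_1=0$, then $\cI(t)$ is conserved. So $\cI_\infty>0$ whenever $u_0\ge0$ is not identically zero, and then $tg_2\notin L^1$. Thus $g_2$ always decays and is integrable, but the decay assumed in \cite{L} fails even for the simplest data. When that assumption does hold, our results improve the bound $u=O(t^{-2/3})$ of \cite[Corollary 7.2]{L} to $u=O(t^{-35/3})$.

On the line, a reflection coefficient with $r(0)=0$ leads to a term $t^{-2/3}\Ai'(y)$ \cite{CL}. Here $r$ vanishes at the origin but in general has a corner there. The corner produces the function $\Bi'$ in \eqref{selfintro}, which allows the profile to satisfy both boundary conditions.

\subsection{Organisation of the paper}
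Section \ref{solsec} contains the a priori estimates, Section \ref{specsec} the spectral functions, and Section \ref{dbarsec} the $\db$-problem. The two sectors are treated in Sections \ref{simsec} and \ref{selfsec}. Local existence is proved in the appendix.

Constants in $O(\cdot)$ and $\lesssim$ may depend on the data, on $N$, and on orders of differentiation or expansion. We write $\gamma(t)$ for any nonnegative function that decays faster than every power of $t$, and $\langle z\rangle=1+|z|$. The Pauli matrices are $\sigma_j$, and $e_1,e_2$ is the standard basis of $\C^2$.

\subsection{Open problems}
Our results have the following limitations.
\begin{enumerate}[1.]
\item We use Schwartz data, whereas \cite{L} allows finite smoothness and decay. The minimal assumptions are not determined here, and non-decaying boundary data are not treated.
\item The function $r$ and the number $\cI_\infty$ are determined by the data, but we have closed formulas for them only when $g_0=g_1=0$.
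\end{enumerate}

\section{Quarter plane solutions}\label{solsec}

By a solution on $[0,T)$ we mean a real function $u\in C^\infty([0,T);\mathcal S([0,\infty)))$ satisfying \eqref{mkdv} and \eqref{data}. The Lax pair is
\begin{equation}\label{lax}
\Psi_x=(ik\sigma_3+u\sigma_1)\Psi,\qquad \Psi_t=\cV\Psi,
\end{equation}
$$\cV=-(4ik^3+2iu^2k)\sigma_3+(u_{xx}-2u^3-4uk^2)\sigma_1-2u_xk\sigma_2 .$$
For scalars, vectors, and matrices, respectively, put
$$f^*(k)=\overline{f(\bar k)},\qquad v^*(k)=\sigma_1\overline{v(\bar k)},\qquad B^*(k)=\sigma_1\overline{B(\bar k)}\sigma_1.$$
The system \eqref{lax} is invariant under $*$ and under $\Psi(k)\mapsto\overline{\Psi(-\bar k)}$.

Let $\theta=kx-4k^3t$. We use the standard properties of the Jost solution (see e.g. \cite{L2}). For $\im k\le0$ there is a unique vector $Y(x,t,k)$, tending to $e_2$ as $x\to\infty$, such that $Ye^{-i\theta}$ solves \eqref{lax}. It is smooth, and analytic for $\im k<0$. For fixed $(x,t)$, $Y$ and its $k$-derivatives are bounded. As $k\to\infty$ in $\im k\le0$, $Y$ has an asymptotic series in $1/k$ with leading term $e_2$, locally uniformly in $t$.

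The quotient $w=Y_1/Y_2$ satisfies the Riccati equations
\begin{equation}\label{ric}
w_x=2ikw+u(1-w^2),\qquad w_t=\cV_{12}+2\cV_{11}w-\cV_{21}w^2 .
\end{equation}
Give $\partial_x^ju$ the weight $j+1$. The first equation shows that $w\sim\sum_{j\ge1}w_jk^{-j}$, where $w_j$ is a differential polynomial of weight $j$ and
\begin{equation}\label{wj}
w_j=-(2i)^{-j}\partial_x^{j-1}u+\text{terms of degree}\ge3 .
\end{equation}
This series also solves the second equation formally, as one sees by integrating that equation in $t$ and comparing coefficients.

\begin{lemma}\label{wlemma}
We have $|Y_2|^2-|Y_1|^2\ge1$, with equality for real $k$. For $\im k<0$,
\begin{equation}\label{wbound}
\frac{|w|^2}{1-|w|^2}\le\frac{\|u(\cdot,t)\|_{L^2}^2}{4|\im k|},\qquad |w|\le\frac{\|u(\cdot,t)\|_{L^\infty}}{2|\im k|}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\partial_x(|Y_2|^2-|Y_1|^2)=4\im k\,|Y_1|^2$. By \eqref{ric}, the function $f=|w|^2/(1-|w|^2)$ satisfies
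$$f_x\ge4|\im k|f(1+f)-2|u|\sqrt{f(1+f)} .$$
The right side is at least $-u^2/(4|\im k|)$, and it is positive where $2|\im k||w|>|u|$. Since $f\to0$ as $x\to\infty$, both bounds follow.
\end{proof}

\begin{theorem}\label{globalth}
Under \eqref{A}, there is a unique solution on $[0,\infty)$, and $\sup_{t\ge0}\|u(\cdot,t)\|_{H^n}<\infty$ for every $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{locallemma}, it suffices to bound the Sobolev norms of a solution on $[0,T)$ independently of $T$.

\step{Step 1: The $L^2$ norm.}
The function $p(t)=\operatorname{artanh}w(0,t,-i)$ is real, and $\sinh^2p\le\|u\|_{L^2}^2/4$ by \eqref{wbound}. Equations \eqref{ric} and \eqref{mkdv} give
\begin{align*}
p'&=g_2-2g_0^3+4g_0+2g_1\cosh2p+(4-2g_0^2)\sinh2p,\\
\frac d{dt}\|u\|_{L^2}^2&=3g_0^4+g_1^2-2g_0g_2 .
\end{align*}
Thus $g_2$ cancels from the derivative of $\|u\|_{L^2}^2+2g_0p$, and this derivative is at most $\gamma(t)(1+\|u\|_{L^2}^2)$. Since $|p|\le\|u\|_{L^2}/2$, Gronwall's inequality gives $\|u\|_{L^2}\lesssim1$.

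\step{Step 2: Conservation laws.}
For $n\ge1$, equation \eqref{mkdv} has a polynomial conservation law $\partial_t\cH_n+\partial_x\cF_n=0$ \cite{MGK} with
$$\cH_n=(\partial_x^nu)^2+\cdots,\qquad \cF_n=(\partial_x^{n+1}u)^2-2\partial_x^nu\,\partial_x^{n+2}u+\cdots,$$
homogeneous of weights $2n+2$ and $2n+4$. The dots stand for terms of degree at least four. After integration by parts, those in $\cH_n$ contain derivatives of order at most $n-1$, and then those in $\cF_n$ contain derivatives of order at most $n+1$. We have $\frac d{dt}\int_0^\infty\cH_n\,dx=\cF_n(0,t)$.

Give $g_i^{(l)}$ the weight $3l+i+1$, and call it \emph{known} if $i\in\{0,1\}$. By \eqref{mkdv},
$$\partial_x^{3l+i}u(0,t)=g_i^{(l)}+\text{terms of degree $\ge3$ and the same weight}.$$
The unknown variables have weights divisible by $3$. Hence \emph{a monomial whose weight is not divisible by $3$ contains a known factor.}

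Fix $n=3j$, $j\ge1$, and $T'<T$. Let $\Lambda=\max_{t\le T'}(1+\|u\|_{H^n})^{1/n}$. By Step 1 and interpolation, $\|\partial_x^au\|_{L^2}\lesssim\Lambda^a$ for $a\le n$, and $\|\partial_x^au\|_{L^\infty}\lesssim\Lambda^{a+1/2}$ for $a<n$. Consequently, on $[0,T']$,
\begin{equation}\label{GN}
\int_0^\infty\!\cH_a\,dx=\|\partial_x^au\|_{L^2}^2+O(\Lambda^{2a-1})\ \ (1\le a\le n),\qquad |g_2^{(l)}|\lesssim\Lambda^{3l+\frac52}\ \ (l<j).
\end{equation}

\step{Step 3: The traces.}
Let $J\subset[0,T']$ be an interval of length at most one, and put $S=\max_{l<j}\Lambda^{-3l-1}\|g_2^{(l)}\|_{L^2(J)}$. Let $\Pi$ be a product of $p$ factors $g_2^{(l)}$, $l<j$, of total weight $\varpi$. Estimating at most two factors in $L^2(J)$ and the others by \eqref{GN}, we get
\begin{equation}\label{Pi}
\int_J|\Pi|\,dt\lesssim S\Lambda^{\varpi-2}\ \ (p=1),\qquad \int_J|\Pi|\,dt\lesssim S^2\Lambda^{\varpi-3-p/2}\ \ (p\ge2).
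\end{equation}
For $l<j$, the flux $\cF_{3l+1}(0,t)$ equals $(g_2^{(l)})^2$ plus other monomials of weight $6l+6$. These involve $g_2^{(l')}$ only for $l'\le l$, and each has a known factor or has $p\ge4$. By \eqref{Pi}, their integrals over $J$ are $O((1+S^2)\Lambda^{6l+1})$. Integrating the conservation law over $J$ and using \eqref{GN}, we find $S^2\lesssim1+(1+S^2)/\Lambda$. So either $\Lambda\lesssim1$, and we are done, or $S\lesssim1$ for all $J$.

\step{Step 4: The $H^n$ norm.}
In $\cF_n(0,t)$, the variable $g_2^{(j)}$ occurs only in the term $-2g_2^{(j)}B$, where $B=\partial_x^nu(0,t)$. The polynomial $B$ involves $g_2^{(l)}$ only for $l\le j-2$. Hence
$$\cF_n(0,t)=-2\big(g_2^{(j-1)}B\big)'+\tilde\cF,$$
where $\tilde\cF$ involves $g_2^{(l)}$ only for $l<j$. The weights $n+1$ of $B$ and $2n+4$ of $\tilde\cF$ are not divisible by $3$, so each of their monomials has a known factor. Therefore \eqref{GN} and \eqref{Pi} give
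$$|g_2^{(j-1)}B|\lesssim\Lambda^{2n-1/2},\qquad \int_J|\tilde\cF|\,dt\lesssim\Lambda^{2n-1}\sup_J\gamma .$$
Summing over consecutive unit intervals, we obtain $\Lambda^{2n}\lesssim\Lambda^{2n-1/2}$. Thus $\Lambda\lesssim1$.
\end{proof}

In particular, $g_2$ and all its derivatives are bounded.

\section{The spectral functions}\label{specsec}

Let $\omega=e^{2\pi i/3}$, $\Sigma=\{k:k^3\in\R\}$, and
$$D_1=\{-\tfrac{2\pi}3<\arg k<-\tfrac\pi3\},\quad D_2^+=\{-\tfrac\pi3<\arg k<0\},\quad D_2^-=\{-\pi<\arg k<-\tfrac{2\pi}3\}.$$
Put $D_2=D_2^+\cup D_2^-$ and $t\Phi=8ik^3t-2ikx=-2i\theta$.

In this section $\cV(t,k)$ is evaluated at $x=0$. It depends on $k$ only through $k^3$, up to a rapidly decaying error:
\begin{equation}\label{Vsplit}
\cV(t,k)=-4ik^3\sigma_3+(g_2-2g_0^3)\sigma_1+O\big((|k|+|k|^2)\gamma(t)\big).
\end{equation}
Let $T(t,k)$ solve $T_t=\cV T$ with $T(0,k)=I$. It is entire in $k$ and has determinant one. Put
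$$\psi_0(k)=\begin{pmatrix}b(k)\\a(k)\end{pmatrix}=Y(0,0,k),\qquad \psi(t,k)=e^{4ik^3t}Y(0,t,k)=T(t,k)\psi_0(k).$$

\begin{theorem}\label{specth}
The limit $\cI_\infty$ exists, and there are functions $r$ on $\R$ and $h$ on $\bar D_2$ with the following properties.
\begin{enumerate}[$(a)$]
\item The restrictions of $r$ to $[0,\infty)$ and $(-\infty,0]$ are Schwartz functions. Moreover, $r(-k)=\overline{r(k)}$, $\sup|r|<1$, $r(0)=0$, and $r'(0+)=-i(1-\omega)\cI_\infty$.
\item $h$ is continuous on $\bar D_2$, analytic in $D_2$, and smooth on each closed ray of $\partial D_2$. Each $k^jh^{(j)}(k)$ is bounded on $\partial D_1$. The Taylor series of $h$ at $0$ along $\partial D_1\cap\partial D_2^\pm$ equals that of $r-b^*/a$ at $0\pm$.
\item For all $x,t\ge0$ there is a bounded matrix function $M(x,t,\cdot)=M^*(x,t,\cdot)$, analytic in each component of $\C\setminus\Sigma$ and continuous up to its boundary. Its second column is $Y$ for $\im k<0$, and
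\begin{equation}\label{jumps}
\begin{aligned}
M_+&=M_-\begin{pmatrix}1&-\bar re^{-t\Phi}\\ re^{t\Phi}&1-|r|^2\end{pmatrix}&&\text{on }\R,\\
M|_{D_1}&=M|_{D_2}\begin{pmatrix}1&0\\ he^{t\Phi}&1\end{pmatrix}&&\text{on }\partial D_1,
\end{aligned}
\end{equation}
where $M_\pm$ are the limits from above and below.
\end{enumerate}
\end{theorem}

We first estimate $T$. Fix $n\ge3$, let $w_{[n]}=\sum_{j=1}^nw_j(0,t)k^{-j}$, and put
$$G(t,k)=\begin{pmatrix}1&w_{[n]}\\ w_{[n]}^*&1\end{pmatrix}.$$
The coefficients $w_j(0,t)$ are bounded. If $3\nmid j$, each of their monomials has a known factor. Hence
\begin{equation}\label{Grot}
G(t,\omega^{\pm1}k)-G(t,k)=O(\gamma(t)),\qquad |k|\ge1 .
\end{equation}

\begin{lemma}\label{highlemma}
There is $K=K(n)\ge1$ such that, for $k\in\Sigma$, $|k|\ge K$, and $0\le t\le|k|$,
\begin{equation}\label{Thigh}
T(t,k)=G(t,k)\Theta(t,k)G(0,k)^{-1}+O(k^{3-n}),
\end{equation}
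where $\Theta$ is diagonal and $\Theta^{\pm1}$ are bounded. Moreover, for $k\in\C$ and $t,t'\in[0,s]$,
\begin{equation}\label{Tcomplex}
|T(t,k)T(t',k)^{-1}|\le C_se^{4|t-t'||\im k^3|}.
\end{equation}
\end{lemma}

\begin{proof}
The function $w_{[n]}$ solves the second equation in \eqref{ric} up to $O(k^{2-n})$, uniformly in $t$. Put $D=\cV_{22}+\cV_{21}w_{[n]}$. Since $w_1=ig_0/2$ and $w_2=g_1/4$ at $x=0$, we have $D=4ik^3+O(k^{-1})$. Also $G_t=\cV G-G\operatorname{diag}(D^*,D)+O(k^{2-n})$. Hence, for large $k$,
$$(G^{-1}T)_t=\big(\operatorname{diag}(D^*,D)+O(k^{2-n})\big)G^{-1}T .$$
Both claims follow from Gronwall's inequality, with $\Theta=\exp\int_0^t\operatorname{diag}(D^*,D)$. For bounded $k$, \eqref{Tcomplex} is trivial.
\end{proof}

The next lemma is the key estimate. It uses no decay of $g_2$.

\begin{lemma}\label{Tlemma}
For $k\in\Sigma$ and $t\ge0$, we have $|T(t,k)|\lesssim(1+t)^{1/4}$. Each $\partial_k^jT$ is bounded on $\Sigma$ by a polynomial in $t$ and $|k|$.
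\end{lemma}

\begin{proof}
Let $k\in\Sigma\setminus\{0\}$ and choose $k'\in\partial D_1$ with $k'^3=k^3$. The matrix with columns $\sigma_1\overline{\psi(t,k')}$ and $\psi(t,k')$ has determinant at least one by Lemma \ref{wlemma}. Let $\Xi(t)$ be this matrix divided by the square root of its determinant. Since $|\im k'|=\frac{\sqrt3}2|k|$, the first bound in \eqref{wbound} gives
$$|\Xi(t)^{\pm1}|^2\lesssim1+|k|^{-1}.$$
Also $|\Xi(0)^{\pm1}|\lesssim1$, because $\psi_0$ is bounded.

Before normalization, the columns solve the $t$-equation with parameters $\bar k'$ and $k'$, and both have cube $k^3$. Normalization only removes the trace of $\Xi^{-1}\Xi_t$. Hence \eqref{Vsplit} gives
$$\Xi^{-1}\big(\Xi_t-\cV(t,k)\Xi\big)=O\big((|k|+|k|^2)\gamma|\Xi|^2\big)=O\big(\langle k\rangle^2\gamma\big),$$
and so $(\Xi^{-1}T)_t=O(\langle k\rangle^2\gamma)\,\Xi^{-1}T$.

Let $K=K(3)$. If $|k|\le K$, we integrate this equation from $t=0$. If $|k|>K$, then \eqref{Thigh} bounds $T$ for $t\le|k|$, and we integrate from $t=|k|$. In both cases the integral of $\langle k\rangle^2\gamma$ is $O(1)$. Therefore
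\begin{equation}\label{Tlow}
|T(t,k)^{\pm1}|^2\lesssim1+|k|^{-1},\qquad t\ge0 .
\end{equation}

This proves the first claim when $|k|\ge k_*:=(1+t)^{-1/2}$. If $|k|<k_*$, then \eqref{Vsplit} and \eqref{Tlow} show that $Z(s)=T(s,k_*)^{-1}T(s,k)$ satisfies $Z_s=O(k_*^2+\gamma(s))Z$. So $Z(t)$ is bounded, and $|T(t,k)|\lesssim k_*^{-1/2}=(1+t)^{1/4}$.

The bounds on $\partial_k^jT$ follow by induction from Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{specth}]\

\step{Step 1: Define $r$ and $h$.}
For $k\in\bar D_2^\pm$, put $k^\sharp=\omega^{\pm1}k$, so that $\overline{k^\sharp}\in\bar D_1$. For $s\ge0$ define
$$\varphi_s(k)=T(s,k)^{-1}\psi^*(s,k^\sharp)=T(s,k)^{-1}T(s,k^\sharp)\psi_0^*(k^\sharp).$$
Then
$$\partial_s\varphi_s=T(s,k)^{-1}\big(\cV(s,k^\sharp)-\cV(s,k)\big)T(s,k^\sharp)\psi_0^*(k^\sharp).$$
The difference in the middle does not contain $g_2$. By \eqref{Vsplit} and Lemma \ref{Tlemma}, $|\partial_s\varphi_s|\le\langle k\rangle^2\gamma(s)$ on $\partial D_2$. The $k$-derivatives obey the same bound with higher powers of $\langle k\rangle$. So $\varphi_s$ converges in $C^\infty$ on each closed ray of $\partial D_2$ as $s\to\infty$. The limit $\varphi$ has polynomially bounded derivatives, and
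\begin{equation}\label{phirate}
|\varphi-\varphi_s|\le\langle k\rangle^2\gamma(s),\qquad k\in\partial D_2 .
\end{equation}
We define
\begin{equation}\label{rhdef}
d=\det(\varphi,\psi_0),\qquad h=-\frac{\varphi_2}{ad},\qquad r=\frac{\det(\varphi,\psi_0^*)}{d},
\end{equation}
where $\varphi_1,\varphi_2$ are the components of $\varphi$. We define $d_s,h_s,r_s$ in the same way from $\varphi_s$.

With $Y=Y(0,s,\cdot)$, we have $d_s(k)=Y_2^*(k^\sharp)Y_2(k)-Y_1^*(k^\sharp)Y_1(k)$. Lemma \ref{wlemma} and the reverse Cauchy--Schwarz inequality give $|d_s|\ge1$ on $\bar D_2$. Hence $|d|\ge1$. Also $|a|\ge1$, and $\det(\psi_0^*,\psi_0)=1$ on $\R$. Thus
\begin{equation}\label{linrel}
\frac\varphi d=\frac{e_1}a-h\psi_0,\qquad\qquad \psi_0^*=\frac\varphi d+r\psi_0\quad\text{and}\quad r=\frac{b^*}a+h\quad\text{on }\R .
\end{equation}

For real $k$, $T$ preserves the form $|v_1|^2-|v_2|^2$. This form is at least one on $\psi^*(s,k^\sharp)$, hence on $\varphi_s$ and on $\varphi$. Since $\varphi=d(\psi_0^*-r\psi_0)$, we get $|d|^2(1-|r|^2)\ge1$, so $|r|<1$. The symmetry of $r$ follows from that of \eqref{lax}.

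\step{Step 2: Large $k$.}
Let $k\in\partial D_2$ be large and take $s=|k|$. We have
$$\psi_0^*(k^\sharp)=a^*(k^\sharp)G(0,k^\sharp)e_1+O(k^{-n}).$$
Apply \eqref{Thigh} at $k^\sharp$, then \eqref{Grot}, then \eqref{Thigh} at $k$, and finally \eqref{phirate}. This yields
$$\varphi(k)=\alpha(k)G(0,k)e_1+O(k^{3-n}),\qquad \alpha(k)=O(1).$$
So $\varphi$ is bounded on $\partial D_2$. For $n\ge4$, the bound $|d|\ge1$ forces $|\alpha|\gtrsim1$.

Since $n$ is arbitrary, $\varphi_2/\varphi_1$ has the asymptotic series $\sum w_j^*(0,0)k^{-j}$. On $\R$ this is also the series of $b^*/a^*$. Therefore $r$ decays faster than every power of $k$, and $h$ has an asymptotic series in $1/k$. All derivatives of $r$ and $h$ are polynomially bounded, so interpolation on unit intervals shows that these expansions can be differentiated. This proves the bounds at infinity in $(a)$ and $(b)$.

\step{Step 3: Small $k$.}
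The function $h_s$ is smooth on $\bar D_2^\pm$ and analytic inside, so it has the same Taylor series at $0$ along both boundary rays. Letting $s\to\infty$ and using \eqref{linrel}, we obtain the last claim in $(b)$.

Next, $d_s(0)=1$. For small $k\geq0$, with $w=w(0,s,\cdot)$,
$$d_sr_s=\det\big(\psi^*(s,\omega k),\psi^*(s,k)\big)=(1-\omega)k\,\frac{\overline{\partial_kw(0)}}{1-w(0)^2}+O(k^2).$$
By \eqref{ric}, $p=\operatorname{artanh}w(x,s,k)$ satisfies $p_x=ik\sinh2p+u$. At $k=0$ this gives $p=-Q$ and $\partial_kp|_{x=0}=i\cI(s)$. Hence $r_s(0)=0$ and $r_s'(0+)=-i(1-\omega)\cI(s)$. Letting $s\to\infty$ shows that $\cI_\infty$ exists and completes the proof of $(a)$.

\step{Step 4: Continue analytically.}
Fix $t$. For $s\ge t$, the function $f_s=e^{4ik^3t}T(t,k)\varphi_s(k)$ is analytic in $D_2$ and continuous on $\bar D_2$. It is bounded there by \eqref{Tcomplex}, because $|\psi^*(s,k^\sharp)|\le C_se^{-4s|\im k^3|}$.

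By \eqref{phirate}, $(k-i)^{-2}f_s$ converges uniformly on $\partial D_2$ as $s\to\infty$. By the Phragm\'en--Lindel\"of principle, it converges uniformly on $\bar D_2$. Taking $t=0$ extends $\varphi$, $d$, and $h$ to $\bar D_2$, with $|d|\ge1$. For general $t$, the limit $e^{4ik^3t}T(t,k)\varphi(k)$ is $O(k^2)$ in $\bar D_2$, and bounded on $\partial D_2$ by Step 2. Hence it is bounded in $\bar D_2$.

\step{Step 5: Define $M$.}
Let $\Psi(x,t,k)$ be the matrix solution of \eqref{lax} with $\Psi(0,0,k)=I$. Put
$$M=\Psi\Big(\frac{e_1}a,\psi_0\Big)e^{-i\theta\sigma_3}\ \text{ in }D_1,\qquad M=\Psi\Big(\frac\varphi d,\psi_0\Big)e^{-i\theta\sigma_3}\ \text{ in }D_2,$$
and $M=M^*$ in the upper half-plane. The second column is $Y$ for $\im k<0$.

We have $\Psi=XT$, where the transfer matrix $X$ of the $x$-equation is $O(e^{x|\im k|})$ for fixed $(x,t)$. So the first column is bounded, by \eqref{Tcomplex} in $D_1$ and by Step 4 in $D_2$. The jumps \eqref{jumps} follow from \eqref{linrel} and its image under $*$.
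\end{proof}

\begin{remark}[Homogeneous boundary data]\label{homrem}
Differentiating the second equation in \eqref{ric} at $k=0$ gives
$$\cI'(t)=2g_1\cosh2Q(0,t)+2g_0^2\sinh2Q(0,t).$$
If $g_0=g_1=0$, then $\cI_\infty=\cI(0)$ and $\varphi=\psi_0^*(k^\sharp)$. As in \cite{H98}, the jump is then explicit:
\begin{equation}\label{rhom}
r(k)=\frac{a^*(\omega k)b^*(k)-b^*(\omega k)a^*(k)}{a^*(\omega k)a(k)-b^*(\omega k)b(k)},\qquad k\ge0 .
\end{equation}
\end{remark}

\section{A $\db$ version of the nonlinear steepest descent method}\label{dbarsec}

The constructions of this section serve both sectors. Let $k_1=k_0$ in the similarity sector and $k_1=0$ in the self-similar sector, and put $\mathcal Z=\{0,\pm k_1\}$.

Choose an even function $\lambda$ on $\R$, smooth off $\mathcal Z$, with $|\lambda'|\lesssim1$ and
$$\tfrac12\operatorname{dist}(s,\mathcal Z)\le\lambda(s)\le\operatorname{dist}(s,\mathcal Z).$$
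We require $\lambda=\operatorname{dist}(\cdot,\mathcal Z)$ within distance $k_1/3$ of $\mathcal Z$, and everywhere if $k_1=0$. We write $f\in S(\mu)$ if $|\lambda^jf^{(j)}|\le C_j\mu$ on $\R\setminus\mathcal Z$ for all $j\ge0$, with $C_j$ independent of $k_1$.

\step{Step 1: Conjugate.}
Let $L=\ln(1-|r|^2)$ and
$$\delta(k)=\exp\Big(-\frac1{2\pi i}\int_{|s|>k_1}\frac{L(s)\,ds}{s-k}\Big),\qquad H(k)=\frac1\pi\,\mathrm{p.v.}\!\int_{|s|>k_1}\frac{L(s)\,ds}{s-k}.$$
The functions $\delta^{\pm1}$ are uniformly bounded, $\delta^*=\delta^{-1}$, and $\delta_+\delta_-=e^{iH}$ on $\R$. Put $\rho=re^{-iH}$; then $\rho(-k)=\overline{\rho(k)}$.

The jump of $M\delta^{-\sigma_3}$ across $\R$ is $J_lJ_u$ for $|k|<k_1$ and $J_uJ_l$ for $|k|>k_1$, where
$$J_l=\begin{pmatrix}1&0\\ \rho e^{t\Phi}&1\end{pmatrix},\qquad J_u=\begin{pmatrix}1&-\bar\rho e^{-t\Phi}\\0&1\end{pmatrix}.$$
On $\partial D_1$, $h$ is replaced by $\delta^{-2}h$.

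If $f\in S(1)$ is integrable, then its Hilbert transform $\mathsf Hf$ satisfies
\begin{equation}\label{hilb}
|\lambda^j(\mathsf Hf)^{(j)}|\lesssim1,\qquad j\ge1 .
\end{equation}
To see this at a point $k$, split $f$ with a smooth cutoff to $|s-k|<\lambda(k)/2$. The near part is a smooth bump of width $\lambda(k)$. The far part contributes $O\big(\int_{|s-k|\gtrsim\lambda(k)}|s-k|^{-j-1}ds\big)$. From \eqref{hilb} and Theorem \ref{specth}$(a)$ we conclude that
\begin{equation}\label{rhosym}
\rho\in S(\min(|s|,1)).
\end{equation}

\step{Step 2: Extend.}
Fix an integer $\ell$ and an even function $\kappa\in C_c^\infty(-\frac14,\frac14)$ equal to one near $0$. For $k=s+i\sigma$, define
$$(\cE f)(k)=\kappa\Big(\frac\sigma{\lambda(s)}\Big)\sum_{j=0}^\ell\frac{f^{(j)}(s)(i\sigma)^j}{j!}.$$
The $\db$-derivative of the sum is $\frac12f^{(\ell+1)}(s)(i\sigma)^\ell/\ell!$. Hence, for $f\in S(\mu)$,
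\begin{equation}\label{ext}
|\cE f|\lesssim\mu(s),\qquad |\db\cE f|\lesssim\frac{\mu(s)}{\lambda(s)}\Big(\frac{|\sigma|}{\lambda(s)}\Big)^\ell .
\end{equation}
For a function on $\partial D_1$, we use the same formula along each of the two rays, in rotated coordinates $(s,\sigma)$ with $\lambda=s$, and add the results. Each extension is supported within an angle less than $\pi/12$ of its ray.

Let $h_0$ be a polynomial in $k/(k-i)$, to be chosen later. Define
\begin{equation}\label{Fdef}
F=-\sgn(\sigma)\,\mathbf 1_{\{\sigma(s^2-k_1^2)>0\}}\,\cE\rho-\mathbf 1_{D_1}\,\delta^{-2}\big(h_0+\cE(h-h_0)\big).
\end{equation}
In $D_1$ we have $\re t\Phi\le0$. On the part of $D_1$ where $\cE(h-h_0)\neq0$,
\begin{equation}\label{exp1}
\re t\Phi\le-t|\sigma|s^2-x|k|
\end{equation}
in the rotated coordinates. On the support of the first term of $F$, we use $\re t\Phi=-24t\sigma(s^2-k_0^2-\sigma^2/3)$ and $\sigma^2\le|s^2-k_1^2|/16$ to get
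\begin{equation}\label{exp2}
\re t\Phi\le\begin{cases}-23t|\sigma||s^2-k_0^2|&\text{in the similarity sector},\\ C-t|\sigma|s^2&\text{in the self-similar sector}.\end{cases}
\end{equation}

\step{Step 3: Remove the jumps.}
Put
\begin{equation}\label{mdef}
\cR=\begin{pmatrix}1&F^*e^{-t\Phi}\\Fe^{t\Phi}&1\end{pmatrix},\qquad m=M\delta^{-\sigma_3}\cR .
\end{equation}
Off $\Sigma$ we have $FF^*=0$, so $\cR$ is triangular at each point. By construction, $m$ is bounded and continuous on $\C\setminus\mathcal Z$. Hence, in the sense of distributions on $\C$,
\begin{equation}\label{dbar}
\db m=mW,\qquad W=W^*=\begin{pmatrix}0&(\db F)^*e^{-t\Phi}\\(\db F)e^{t\Phi}&0\end{pmatrix}.
\end{equation}
Here $\db F$ is taken pointwise off $\Sigma$. The points of $\mathcal Z$ are removable because $m$ is bounded.

For an integrable matrix function $\cW$, define
$$(\cK f)(k)=\frac1\pi\int_\C\frac{f(k')\cW(k')}{k-k'}\,dA(k'),\qquad \|\cW\|_*=\sup_k\frac1\pi\int_\C\frac{|\cW(k')|}{|k-k'|}\,dA(k').$$

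\begin{lemma}\label{inteq}
Let $E$ be bounded, equal to $m$ near the imaginary axis for large $k$, and satisfy $\db E=E\cW$. Suppose that $\cW$ is supported in a cone $|\re k|\ge c|k|$, that $\|\cW\|_*\le\frac12$, and that $\langle k\rangle^{J-1}\cW\in L^1$ for some $J\geq1$. Then $E=I+\cK E$ and $\|E-I\|_\infty\le2\|\cW\|_*$. As $k\to-i\infty$,
$$E=I+\sum_{j=1}^J\frac{E_j}{k^j}+o(k^{-J}),\qquad E_j=\frac1\pi\int_\C E\cW k^{j-1}dA,\qquad \frac{E_{12}}{E_{22}}=w .$$
\end{lemma}

\begin{proof}
The function $E-\cK E$ is bounded and entire, hence constant. For imaginary $k$ and $k'\in\operatorname{supp}\cW$, we have $|k-k'|\gtrsim|k|+|k'|$. Dominated convergence then gives the expansion of $\cK E$.

On the negative imaginary axis, $me_2=\delta Y\to e_2$. By symmetry, $me_1\to e_1$ on the positive imaginary axis. So the constant is $I$, and $E_{12}/E_{22}=w$.
\end{proof}

\section{Asymptotics in the similarity sector}\label{simsec}

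\begin{theorem}[Asymptotics in the similarity sector]\label{simth}
Assume \eqref{A}, and let $r$ be as in Theorem \ref{specth}. For all sufficiently large $t$, uniformly for all $x$ with $\tau\ge2$,
\begin{equation}\label{simformula}
u(x,t)=-\frac1{\sqrt{tk_0}}\Big[\sqrt{\frac\nu3}\cos\big(16tk_0^3-\nu\ln(192tk_0^3)+\phi\big)+O\Big(\min(k_0,1)\frac{\ln^2\tau}\tau\Big)\Big],
\end{equation}
where $\nu=-\frac1{2\pi}\ln(1-|r(k_0)|^2)$ and
$$\phi=\frac\pi4+\arg\Gamma(i\nu)-\arg r(k_0)+\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\ln\big(1-|r(\max(|s|,k_0))|^2\big)}{s-k_0}\,ds .$$
The cosine term is zero if $r(k_0)=0$.
\end{theorem}

The factor $\min(k_0,1)$ matters because $\sqrt\nu=O(k_0)$. If $\cI_\infty\ne0$, the error is small compared with the amplitude even when $k_0\to0$, provided $\tau\to\infty$.

We use the parabolic cylinder model of Its \cite{I} and Deift and Zhou \cite{DZ93}, in the form given in \cite[Appendix B]{L3}. We orient all four rays away from the origin and use principal branches.

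\begin{lemma}\label{model}
Let $|q|<1$ and $\nu=-\frac1{2\pi}\ln(1-|q|^2)$. There is a unique bounded function $m^X(z)$, analytic off the rays below and tending to $I$ at infinity, with jump matrices
$$\begin{pmatrix}1&0\\ \pm q(\pm z)^{-2i\nu}e^{\frac{iz^2}2}&1\end{pmatrix}\text{ on }\arg(\pm z)=\tfrac\pi4,\qquad \begin{pmatrix}1&\mp\bar q(\pm z)^{2i\nu}e^{-\frac{iz^2}2}\\0&1\end{pmatrix}\text{ on }\arg(\pm z)=-\tfrac\pi4 .$$
It has determinant one and is bounded uniformly for $q$ in compact subsets of the unit disk. As $z\to\infty$,
$$m^X=I+\frac{m_1}z+O(z^{-2}),\qquad m_1=i\begin{pmatrix}0&-\beta\\ \bar\beta&0\end{pmatrix},\qquad \beta=\sqrt\nu\,e^{i(\frac\pi4-\arg q+\arg\Gamma(i\nu))}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{simth}]
Take $\ell=10$ and $h_0=h(0)$, and put $\varepsilon=\min(k_0,1)$. For $t\geq1$ we have $k_0\tau^{-1/2}=(12tk_0)^{-1/2}\lesssim\varepsilon$. Since $\varepsilon\le k_0^{1/2}$, we also have $\varepsilon\tau^{-1/2}\ln\tau\lesssim t^{-1/6}$. Let $B_\pm$ be the disks $|k\mp k_0|<k_0/3$.

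\step{Step 1: Estimate $W$ outside the disks.}
On the support of $\cE\rho$ outside $B_\pm$, we have $\lambda(s)\gtrsim|s|$ and $t|s^2-k_0^2|\gtrsim x$. So \eqref{rhosym}, \eqref{ext}, and \eqref{exp2} give
$$|W|\lesssim(|\sigma|/|s|)^\ell e^{-cx|\sigma|}\lesssim(1+x|k|)^{-\ell}.$$
In $D_1$ the same final bound follows from \eqref{exp1}, because $h-h_0\in S(s)$. Since $x=\tau/k_0$, the restriction of $W$ to the complement of the disks satisfies
\begin{equation}\label{outside}
\|W\|_*\lesssim x^{-1}\lesssim\varepsilon\tau^{-1/2},\qquad \|W\|_{L^1}\lesssim x^{-2}\lesssim k_0\varepsilon\tau^{-3/2}.
\end{equation}

\step{Step 2: Expand $W$ near $k_0$.}
Put $\xi=(k-k_0)/k_0$ and $z=2\sqrt\tau\,\xi$. Then
$$t\Phi=-16itk_0^3+\frac{iz^2}2+\frac{iz^3}{12\sqrt\tau}.$$
For real $k$ with $|\xi|<\frac12$, we have $H(k)=-\frac1\pi L(k)\ln|\xi|+H_0(k)$, where
$$\pi H_0(k)=L(k)\ln(1-\xi)+\int_{k_0}^{2k_0}\frac{L(s)-L(k)}{s-k}\,ds+\Big(\int_{-\infty}^{-k_0}+\int_{2k_0}^\infty\Big)\frac{L(s)\,ds}{s-k}.$$
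The $\xi$-derivatives of $H_0$ and $L$ are $O(1)$, while $r$ and its $\xi$-derivatives are $O(\varepsilon)$. Moreover, $H_0(k_0)+2\nu\ln2$ is the last term in the definition of $\phi$.

Let $q=r(k_0)e^{-iH_0(k_0)}(4\tau)^{i\nu}e^{-16itk_0^3}$. Then $|q|=|r(k_0)|\lesssim\varepsilon$, and the constant in Lemma \ref{model} is
\begin{equation}\label{beta}
\beta=\sqrt\nu\,\exp i\big(16tk_0^3-\nu\ln(192tk_0^3)+\phi\big).
\end{equation}
With $\mathcal L=1+|\ln|\xi||$, Taylor's formula gives, for real $z$,
$$\rho\,e^{-16itk_0^3}=q|z|^{-2i\nu}+\tau^{-1/2}\rho_1(z)+\rho_2(z).$$
Here $\rho_1=z|z|^{-2i\nu}(c_1+c_2\ln|\xi|)$ is \emph{odd}, $c_1,c_2=O(\varepsilon)$, and $|z^j\partial_z^j\rho_2|\lesssim\varepsilon\tau^{-1}z^2\mathcal L^2$ for each $j$.

In $B_+$, write $W=(2\sqrt\tau/k_0)\hat W$, so that $\db_zm=m\hat W$. There $F$ is supported where $\re z\,\im z\geq0$ and $|\im z|\le|\re z|/4$. On this set,
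$$|e^{iz^2/2}|=e^{-\re z\im z},\qquad \Big|\re\frac{iz^3}{12\sqrt\tau}\Big|\le\frac{\re z\,\im z}6,\qquad \Big|\frac{\im z}{z}\Big|^\ell e^{-c\re z\im z}\lesssim\langle z\rangle^{-2\ell}.$$
The operator $\cE$ is linear, commutes with the change of variables, and preserves parity. Expanding $e^{iz^3/(12\sqrt\tau)}$ to first order and using \eqref{ext}, we obtain
\begin{equation}\label{What}
\hat W=W^X+\tau^{-1/2}W^{\rm odd}+O\big(\varepsilon\tau^{-1}\mathcal L^2\langle z\rangle^{-10}\big).
\end{equation}
Here $W^X$ is the matrix \eqref{dbar} formed, in the whole $z$-plane, with $q|z|^{-2i\nu}$ in place of $\rho$ and $iz^2/2$ in place of $t\Phi$. It is even in $z$. The matrix $W^{\rm odd}$ is off-diagonal and odd in $z$, and
\begin{equation}\label{WX}
|W^X|+|\hat W|\lesssim\varepsilon|z|^{-1}\langle z\rangle^{-20},\qquad |W^{\rm odd}|\lesssim\varepsilon\mathcal L\langle z\rangle^{-10}.
\end{equation}

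\step{Step 3: Construct a local model.}
Let $\cR_0$ be the matrix $\cR$ in \eqref{mdef} formed in the same way as $W^X$. Let $\cR^X$ be the corresponding matrix with $F=\mp q(\pm z)^{-2i\nu}$ for $0<\arg(\pm z)<\frac\pi4$ and $F=0$ elsewhere. Define
$$P_0=m^X(\cR^X)^{-1}\cR_0 .$$
The product $m^X(\cR^X)^{-1}$ has no jump across the four rays, and $\cR^X$ and $\cR_0$ have the same boundary values on $\R$. Hence $P_0$ is continuous for $z\ne0$ and satisfies $\db P_0=P_0W^X$. It is uniformly bounded and has determinant one.

By Taylor's formula, $(\cR^X)^{-1}\cR_0=I+O(z^{-2\ell})$ at infinity. By uniqueness of $m^X$, we have $P_0(-z)=\sigma_3P_0(z)\sigma_3$. Thus $P_0-I$ is the Cauchy transform of $P_0W^X$, and \eqref{WX} gives
\begin{equation}\label{P0}
P_0=I+\frac{m_1}z+\frac{m_2}{z^2}+O(\varepsilon|z|^{-3}),\qquad |z|\ge\tfrac13 .
\end{equation}
Here $m_1,m_2=O(\varepsilon)$, and $m_2$ is diagonal by parity.

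Let $\chi$ be a smooth radial function of $\xi$, equal to one for $|\xi|\le\frac16$ and supported in $B_+$. Put $P=I+\chi(P_0-I)$ in $B_+$, $P(k)=\overline{P(-\bar k)}$ in $B_-$, and $P=I$ elsewhere. For large $t$, $P^{\pm1}$ are uniformly bounded. The function $E=mP^{-1}$ satisfies
$$\db E=E\cW,\qquad \cW=(PW-\db P)P^{-1}.$$
Outside the disks $\cW=W$, and in the disks $\cW(k)=-\overline{\cW(-\bar k)}$.

\step{Step 4: Estimate $\cW$.}
Let $\cW_0=-(\db\chi)m_1/z$ in $B_+$, extended to $B_-$ by the same symmetry and by zero elsewhere. It is off-diagonal. Put $\cW_1=\cW-\cW_0$. We claim that
\begin{gather}
\|\cW_0\|_*+\|\cW_1\|_*\lesssim\frac{\varepsilon\ln\tau}{\sqrt\tau},\qquad \|\cW_0\|_{L^1}\lesssim\frac{k_0\varepsilon}{\sqrt\tau},\qquad \|\cW_1\|_{L^1}\lesssim\frac{k_0\varepsilon\ln\tau}\tau,\label{norms}\\
\Big(\int_\C\cW_1\,dA\Big)_{12}=O\big(k_0\varepsilon\tau^{-3/2}\ln^2\tau\big).\label{cancel}
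\end{gather}
The bounds on $\cW_0$ are immediate. Outside the disks, the claims follow from \eqref{outside}.

On the annulus $\frac16\le|\xi|\le\frac13$, \eqref{WX} and \eqref{P0} give
$$\cW_1=-(\db\chi)\,\frac{m_2-\chi m_1^2}{z^2}+O(\varepsilon k_0^{-1}\tau^{-3/2}).$$
The first term is diagonal and $O(\varepsilon k_0^{-1}\tau^{-1})$, so the claims hold there.

For $|\xi|<\frac16$, we have $\cW_1=(2\sqrt\tau/k_0)P_0(\hat W-W^X)P_0^{-1}$. Since $\mathcal L\lesssim\ln\tau+|\ln|z||$, the bounds \eqref{norms} follow from \eqref{What} and \eqref{WX}. The matrix $B(z)=P_0W^{\rm odd}P_0^{-1}$ satisfies $B(-z)=\sigma_3B(z)\sigma_3$, so its integral over a disk centered at $z=0$ is diagonal. Only the remainder in \eqref{What} contributes to the $(12)$ entry, and this gives \eqref{cancel}.

\step{Step 5: Find asymptotics.}
Lemma \ref{inteq} applies for large $t$. Together with \eqref{wj}, it gives $u=-2i(E_1)_{12}$, where
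$$\pi E_1=\int_\C\cW\,dA+\int_\C(\cK I)\cW\,dA+O\big(\|\cW\|_*^2\|\cW\|_{L^1}\big).$$
In the second integral, the part quadratic in $\cW_0$ is diagonal. By Fubini's theorem, the other parts are $O\big((\|\cW_0\|_*+\|\cW_1\|_*)\|\cW_1\|_{L^1}\big)$. Finally, the Cauchy--Pompeiu formula gives
$$\frac1\pi\int_{B_+}\cW_0\,dA=\frac{k_0m_1}{2\sqrt\tau},$$
and $B_-$ contributes minus the complex conjugate. By \eqref{norms} and \eqref{cancel},
$$u=-\frac{2k_0}{\sqrt\tau}\re\beta+O\big(k_0\varepsilon\tau^{-3/2}\ln^2\tau\big).$$
Since $2k_0/\sqrt\tau=(3tk_0)^{-1/2}$, formula \eqref{simformula} follows from \eqref{beta}.
\end{proof}

\section{Asymptotics in the self-similar sector}\label{selfsec}

\begin{theorem}[Asymptotics in the self-similar sector]\label{selfth}
Assume \eqref{A}. Let $n\ge1$ be an integer such that $r(k)=O(k^n)$ as $k\to0$; the choice $n=1$ is always allowed. Put
$$c=\frac{r^{(n)}(0+)}{n!},\qquad \cA(y)=-2^{-n}\re\big[(-i)^nc\,(\Ai(y)+i\Bi(y))\big].$$
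For each $j\ge0$ and $N>0$, uniformly for $0\le x\le Nt^{1/3}$,
\begin{equation}\label{selfformula}
\partial_x^ju(x,t)=\frac{(-1)^j\cA^{(n+j)}(y)}{(3t)^{(n+j+1)/3}}+O\big(t^{-(n+j+2)/3}\big),\qquad t\to\infty .
\end{equation}
For $n=1$ we have $\cA=\frac14\cI_\infty(3\Ai+\sqrt3\Bi)$, so \eqref{selfintro} holds.
\end{theorem}

\begin{proof}
Take $k_1=0$ and $\ell=n+j+10$. Let $\eta=\frac12(3t)^{-1/3}$ and $k=\eta\xi$, so that $t\Phi=i(\xi^3/3+y\xi)$. Put $c_+=c$ and $c_-=(-1)^n\bar c$. Then $r(k)=c_\pm k^n+O(k^{n+1})$ as $k\to0\pm$.

\step{Step 1: Expand $W$.}
The function $L$ is even and vanishes at $0$. Its derivative $L'$ is Lipschitz and rapidly decreasing, so it has a bounded Cauchy transform. Hence $\delta=1+O(k)$ and $H(0)=0$, and $H'$ is bounded. Applying \eqref{hilb} to $L'$, we get $e^{-iH}-1\in S(|s|)$. Therefore
$$\rho-c_\pm k^n\in S(|s|^{n+1})\quad\text{on }\R_\pm .$$
Choose $h_0$ with the same Taylor polynomial of degree $n$ at $0$ as $-b^*/a$. By Theorem \ref{specth}$(b)$,
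$$h-h_0-c_\pm k^n\in S(s^{n+1})\quad\text{on }\partial D_1\cap\partial D_2^\pm .$$

Let $W_0$ be obtained from $W$ by replacing $\rho$ and $h-h_0$ with $c_\pm k^n$, and $\delta$ with $1$. We have $(|\sigma|/|s|)^\ell e^{-t|\sigma|s^2}\lesssim\langle\xi\rangle^{-3\ell}$. So \eqref{ext}, \eqref{exp1}, and \eqref{exp2} give
\begin{equation}\label{W0}
|W_0|\lesssim\eta^{n-1}\langle\xi\rangle^{n-3\ell},\qquad |W-W_0|\lesssim\eta^n\langle\xi\rangle^{n-3\ell}.
\end{equation}

\step{Step 2: Reduce to a linear integral.}
By \eqref{W0}, $\|W\|_*\lesssim\eta^n$. Lemma \ref{inteq} with $E=m$ gives, for $1\le l\le j+1$,
$$E_l=\frac1\pi\int_\C W_0k^{l-1}dA+O(\eta^{n+l+1}),\qquad E_l=O(\eta^{n+l}).$$
Since $w=E_{12}/E_{22}$, it follows that $w_l=(E_l)_{12}+O(\eta^{2n+l})$.

By \eqref{wj} and induction on $l$, we have $\partial_x^{l-1}u=O(\eta^{n+l})$, and the nonlinear terms in $w_l$ are $O(\eta^{3n+l})$. Now take $l=j+1$ and conjugate, using that $u$ is real and $W_0=W_0^*$. This gives
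\begin{equation}\label{Udef}
\partial_x^ju=\partial_x^jU+O(\eta^{n+j+2}),\qquad U=\frac{2i}\pi\int_\C(W_0)_{21}\,dA .
\end{equation}

\step{Step 3: Evaluate the integral.}
We have $(W_0)_{21}=-c_\pm k^ne^{t\Phi}\,\db\kappa$ in four narrow sectors, where $\kappa$ depends only on $\arg k$. In polar coordinates,
$$\int f\,\db\kappa\,dA=\frac i2\int\frac{d\kappa}{d\vartheta}\Big(\int_0^{\infty e^{i\vartheta}}f\,dk\Big)d\vartheta .$$
For $f=k^ne^{t\Phi}$, the inner integral is independent of $\vartheta$ in each sector, by Cauchy's theorem. Let $f_1,f_2,f_3$ be its values for $\vartheta=\frac\pi6,\frac{5\pi}6,-\frac\pi2$. Adding the four contributions, we find
$$U=-\frac1\pi\big[c_+(f_1-f_3)+c_-(f_3-f_2)\big].$$
The standard integral representations of the Airy functions give
\begin{align*}
f_1-f_3&=\pi(-i)^n\eta^{n+1}(\Ai+i\Bi)^{(n)}(y),\\
f_3-f_2&=\pi(-i)^n\eta^{n+1}(\Ai-i\Bi)^{(n)}(y).
\end{align*}
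Since $(-i)^nc_-=\overline{(-i)^nc_+}$, we obtain $U=(3t)^{-(n+1)/3}\cA^{(n)}(y)$. With \eqref{Udef}, this proves \eqref{selfformula}.

For $n=1$, Theorem \ref{specth}$(a)$ gives $-ic=-(\frac32-\frac{\sqrt3}2i)\cI_\infty$, which yields the stated form of $\cA$.
\end{proof}

\begin{corollary}[Decay of the unknown boundary value]\label{cor}
Assume \eqref{A}. Then \eqref{g2intro} holds. Let $n\in\{1,2,\dots,\infty\}$ be the order to which $r$ vanishes at $0$.
\begin{enumerate}[$(a)$]
\item If $n<\infty$, then $3\nmid n$ and $g_2(t)=Ct^{-1-n/3}(1+O(t^{-1/3}))$ with $C\ne0$.
\item If $n=\infty$, then $g_2$ decays faster than every power of $t$, and so does $u$ in the self-similar sector.
\item If $(1+t)^{11}g_2\in L^1$, then $u=O(t^{-35/3})$ in the self-similar sector.
\end{enumerate}
\end{corollary}

\begin{proof}
The equation $\cA''=y\cA$ gives $\cA''(0)=0$ and $\cA^{(l+3)}(0)=(l+1)\cA^{(l)}(0)$. Take $n=1$, $j=2$, and $x=0$ in \eqref{selfformula}. Then $\cA'''(0)=\cA(0)=\frac32\cI_\infty\Ai(0)$, and $\Ai(0)=3^{-2/3}/\Gamma(\frac23)$. This gives \eqref{g2intro}.

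Suppose $n<\infty$, so that $\cA\not\equiv0$. Since $g_0$ and $g_1$ decay rapidly, \eqref{selfformula} forces $\cA^{(n)}(0)=\cA^{(n+1)}(0)=0$. Up to positive factors and cyclic order, any three consecutive derivatives of $\cA$ at $0$ are $\cA(0),\cA'(0),0$. Hence $\cA^{(n+2)}(0)\ne0$, which requires $3\nmid n$. This proves $(a)$.

For $(b)$, apply \eqref{selfformula} with every finite order. In $(c)$, part $(a)$ shows that $n\ge34$, and \eqref{selfformula} gives the bound.
\end{proof}

\begin{remark}[Sharpness]
Every finite $n$ with $3\nmid n$ occurs. Take $g_0=g_1=0$ and $u_0\in C_c^\infty(0,\infty)$. By \eqref{rhom}, $n$ is the least index not divisible by $3$ at which $b/a$ has a nonzero Taylor coefficient at $0$. The linearizations of these coefficients at $u_0=0$ are nonzero multiples of the moments of $u_0$. So, by the inverse function theorem, finitely many of them can be given arbitrary small values compatible with the symmetry $k\mapsto-\bar k$. The case $n=2$ shows that the remainders in \eqref{selfintro} and \eqref{g2intro} cannot be improved in general.
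\end{remark}

\section{Concluding remarks}

The functions \eqref{rhdef} are those of \cite{L}. Indeed, $g_2\in L^1$ by \eqref{g2intro}, so the spectral functions $A,B$ of \cite{L} are defined on $\Sigma$, and $T^{\pm1}$ are bounded in $t$ for each $k\in\Sigma$. Theorems \ref{simth} and \ref{selfth} give $\|u(\cdot,t)\|_{L^\infty}=O(t^{-1/2})$. So, for $k\in\partial D_2\setminus\{0\}$, the second bound in \eqref{wbound} together with \eqref{phirate} shows that $T(t,k)\varphi(k)$ is asymptotically parallel to $e_1$. Hence $\varphi$ is proportional to $(A^*,B^*)^T$, and \eqref{rhdef} depends only on the direction of $\varphi$.

The RH problem of \cite{BFS,L} therefore describes the solution for all data satisfying \eqref{A}. What fails in general is the smoothness of its jump at $k=0$. The similarity formula is insensitive to this, but the singularity determines both the self-similar profile and the decay of the unknown boundary value.

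\appendix
\section{Local solutions}

\begin{lemma}\label{locallemma}
Under \eqref{A}, there is a unique solution on some interval $[0,T)$. If $T<\infty$ and all its Sobolev norms are bounded on $[0,T)$, then it extends beyond $T$.
\end{lemma}

\begin{proof}
Uniqueness follows from the $L^2$ estimate for the difference of two solutions.

\step{Step 1: Regularize.}
By Borel's lemma and compatibility, there is a real $G\in C^\infty(\R;\mathcal S(\R))$ that satisfies \eqref{data} and for which $f=G_{xxx}-6G^2G_x-G_t$ vanishes to infinite order at $t=0$, $x\ge0$. Set $f=0$ for $t<0$.

The operator $\partial_x^3$ on $\mathcal D=\{v\in H^3(\R_+):v(0)=v'(0)=0\}$ is skew-symmetric. Also $1-\partial_x^3$ is onto, since two cube roots of unity have negative real part. So $\partial_x^3$ generates a semigroup of isometries on $L^2(\R_+)$.

Let $J$ be convolution with an even mollifier; functions on $\R_+$ are first extended by zero. Consider
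$$v_t=v_{xxx}-2J\partial_x\big((Jv+G)^3-G^3\big)+f,\qquad v=0\text{ for }t\le0 .$$
The nonlinearity is smooth on $L^2$. Duhamel's formula gives a local solution, and difference quotients in $t$ show that it is smooth with values in $\mathcal D$.

\step{Step 2: Pass to the limit.}
Put $y_l=\|\partial_t^lv\|_{L^2}$. The zero extensions of elements of $\mathcal D$ lie in $H^2(\R)$. The equation and interpolation therefore give
$$\|\partial_t^{l-1}v\|_{H^3}\le C(y_0,\dots,y_{l-1})(1+y_l),$$
independently of the mollifier.

In the energy identity for $\partial_t^lv$, the top-order term is a multiple of $\int((Jv+G)^2)_x(J\partial_t^lv)^2dx$. The other terms are bounded by $y_l$ times products of $H^1$ norms of lower $t$-derivatives. At most two factors are of order $l-1$ when $l\geq2$, and each of them is $O((1+y_l)^{1/3})$. Hence
$$(y_0^2+y_1^2)'\le C(y_0,y_1),\qquad (y_l^2)'\le C(y_0,\dots,y_{l-1})(1+y_l^2)\quad(l\ge2).$$
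So all $y_l$ are bounded on one interval $[0,T_0]$, independently of the mollifier. By compactness we obtain a solution $u=v+G\in C^\infty([0,T_0];H^3)$ of \eqref{mkdv} and \eqref{data}. The equation then gives all $x$-derivatives.

\step{Step 3: Decay and continuation.}
Let $\vartheta=(1+x)/(1+x/R)$, $R\ge2$, and $q_m=\int\vartheta^{2m}u^2dx$. On a time interval where all Sobolev norms are bounded,
$$q_m'\lesssim1+\int\vartheta^{2m-1}(u^2+u_x^2)\,dx\lesssim1+q_m^{1-\frac1{2m}},$$
uniformly in $R$. The second inequality follows from $\|u\|_{H^1}^2\lesssim\|u\|_{L^2}^{2-1/m}\|u\|_{H^{2m}}^{1/m}$ on unit intervals and H\"older's inequality.

Letting $R\to\infty$ and interpolating, we see that all Schwartz seminorms of $u$ and its $t$-derivatives stay bounded on finite time intervals. Thus $u$ is a solution in our sense. Under the hypothesis of the second claim, $u$ extends smoothly to $t=T$. The data there are compatible, and the construction can be repeated.
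\end{proof}

\end{document}
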